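\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\one}{{\bm 1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Switching a bound cluster between nearly complete tunneling and nearly
complete reflection by the symmetry of a potential barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondar, Liu, and Ivanov found numerically that a bound pair of 1D particles can
tunnel through a barrier more readily than it moves above one. We prove that
this effect can be made as strong as probability conservation allows. For any
bound cluster of $n\geqslant2$ particles of equal mass and any finite band of
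incident momenta, we construct a smooth odd barrier with two properties. If it
acts equally on all particles, it stops every classical trajectory up to a
prescribed energy, yet it transmits the cluster with probability arbitrarily
close to one. If its sign is reversed for some but not all of the particles, or
if the couplings sum to zero so that it vanishes along the line of motion, it
reflects the cluster with probability arbitrarily close to one. A lone particle
passes for either sign. One internal bound state suffices, and the band may
extend above the disintegration threshold.
\end{abstract}

\maketitle

\section{Introduction}

Our expectations about tunneling are formed on a structureless particle in one
dimension, and composite particles often defy them. This has been known since
the work of Zakhariev and Sokolov \cite{ZS} and of Amirkhanov and Zakhariev
\cite{AZ}. A bound pair can pass resonantly through a single barrier
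\cite{SK,Penkov}, and the same has been found numerically for clusters of up to
five particles \cite{Gusev}. Barriers that act differently on the constituents
were studied in Refs.~\cite{BFZ,AV,Song,Shypka}, and the directional asymmetry
of Ref.~\cite{AZ} has been extended to condensates \cite{Lindberg}. Exact results
exist for related problems. Inverse scattering yields transparent multichannel
interaction matrices \cite{CZA}, without the requirement that they come from a
one-body barrier. In waveguides with one propagating mode, Fano resonances have
been proved to give zero reflection or zero transmission at isolated frequencies
\cite{CN}.

Our starting point is the ``paradox'' of Bondar, Liu, and Ivanov \cite{BLI}.
They sent a bound pair toward the potential $\pm V(x_1)+V(x_2)$ with
$V(x)=3xe^{-x^2}$. With the upper sign the pair has to tunnel. With the lower
sign the barrier vanishes on the line of motion $x_1=x_2$. Their simulations
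nevertheless gave the larger transmission for the upper sign when the pair had
two or four bound states, though not when it had one. They explained this by a
perturbative selection rule for internal excitations and left the case of three
or more particles open. We know of no proof of the effect, and of no result on
how large it can be.

Here we prove that, for a suitable odd $V$, the two transmission probabilities
are arbitrarily close to 1 and 0. The result holds for any number of particles,
for any bounded smooth interaction that binds them, and for any given incoming
wave packet, however broad in energy. In particular, it needs neither a narrow
resonance nor a second bound state.

The construction uses three known ideas. A rapidly oscillating potential acts as
an attractive well that is quadratic in its amplitude, a spatial analogue of
Kapitza's averaging \cite{Kapitza,BG,DVW}. A particle accelerated in a lattice
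turns back at the edge of the Brillouin zone \cite{Bloch}. Gaussian packets
follow the classical flow of a Bloch band \cite{CS,WLW}. What is new is the way
these are combined, so that the parts of a mirror are assigned to different
constituents of the cluster, and the theorem that results.

Section~\ref{Sec2} defines the model and states the theorem.
Section~\ref{Sec3} describes the mechanism and proves the quantum statements.
Section~\ref{Sec4} proves the classical one. The scope of the result is
discussed in Sec.~\ref{Sec5}.

\section{Formulation of the extreme ``paradox''}\label{Sec2}

We take $n$ particles of unit mass on a line, with $\hbar=1$. The center of mass
and relative coordinates are $R=\sum_jx_j/n$ and $\rho_j=x_j-R$. The Hamiltonian
is
\begin{equation}\label{H}
H(\al)=-\frac12\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}+\Omega(\al;\bm x),
\qquad
\Omega(\al;\bm x)=U(\rho)+\sum_{j=1}^n\alpha_jV(x_j),
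\end{equation}
where $\al=(\alpha_1,\dots,\alpha_n)$ is real and $V$ vanishes outside some
interval $[-\ell,\ell]$. Without the barrier it reduces to $H_0=P^2/(2n)+h$,
where $P=-i\partial_R$ and $h$ acts on $\rho$. We assume only that the cluster is
bound:
\begin{quote}
(B) $U$ is real, smooth, and bounded, and the bottom of the spectrum of $h$ is a
simple isolated eigenvalue $E_0$, with normalized eigenfunction $\phi(\rho)$.
\end{quote}
All three Gaussian wells of Ref.~\cite{BLI} satisfy (B).

We compare the symmetric coupling $\one=(1,\dots,1)$ with couplings that obey
\begin{equation}\label{cond}
\sum_j\alpha_j^2>\Bigl|\sum_j\alpha_j\Bigr|.
\end{equation}
This condition holds for every pattern $\alpha_j=\pm1$ in which both signs occur.
It also holds for every \emph{neutral} coupling, by which we mean a nonzero $\al$
with $\sum_j\alpha_j=0$. For a neutral coupling the barrier vanishes identically
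on the diagonal $x_1=\dots=x_n$. The two cases compared in Ref.~\cite{BLI} are
$\al=(1,1)$ and $\al=(-1,1)$.

Let a cluster in the state $\phi$ arrive from the left with total momentum $k>0$.
We write $\cT_\al(k)$ and $\cR_\al(k)$ for the probabilities that it is
transmitted or reflected \emph{and remains in the state $\phi$}. They are defined
precisely in Eq.~(\ref{S}). The remainder $1-\cT_\al-\cR_\al\geqslant0$ accounts
for all inelastic processes.

\begin{theorem}
Let $n\geqslant2$ and assume (B). Fix a finite set $\cA$ of couplings obeying
Eq.~(\ref{cond}), a band $I=[k_1,k_2]$ with $0<k_1<k_2$, an energy $E_*$, and
numbers $S_*>0$ and $\eta>0$. There is a smooth, odd, compactly supported $V$
with the following properties.
\begin{enumerate}
\item[(i)] The symmetric barrier is transparent:
$\int_I[1-\cT_\one(k)]\,dk<\eta$.
\item[(ii)] For every $\al\in\cA$ the barrier is a mirror:
$\int_I[1-\cR_\al(k)]\,dk<\eta$.
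\item[(iii)] A lone particle has the same transmission probability
$\cT_{\rm lone}$ in $V$ and in $-V$, and
$\int_I[1-\cT_{\rm lone}(k)]\,dk<\eta$.
\item[(iv)] Every rectifiable path that starts with all $x_j<-\ell$ and ends with
some $x_j\geqslant0$ has under-barrier action
\begin{equation}\label{action}
\int\sqrt{2\max\{\Omega(\one;\bm x)-E_*,0\}}\;|d\bm x|\geqslant S_*.
\end{equation}
In particular, no classical trajectory of energy at most $E_*$ crosses the
symmetric barrier.
\end{enumerate}
\end{theorem}

One $V$ thus serves all $2^n-2$ mixed sign patterns at once. To compare with the
time-dependent setting of Ref.~\cite{BLI}, take the initial state
\begin{equation}\label{init}
\Psi(0)=f(R-\bar R)\,\phi(\rho).
\end{equation}
Let $P_T(\al,t)$ be the probability that all $x_j>0$ at time $t$, and let
$P_R(\al,t)$ be the probability that all $x_j<0$.

\begin{corollary}
Let $f$ be any normalized packet of positive momenta, and let $\eta>0$. The
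barrier of the theorem can be chosen so that, for all sufficiently negative
$\bar R$ and all $\al\in\cA$,
\begin{equation}\label{cor}
\liminf_{t\to\infty}P_T(\one,t)>1-\eta,\qquad
\liminf_{t\to\infty}P_R(\al,t)>1-\eta.
\end{equation}
Consequently $\limsup_{t\to\infty}P_T(\al,t)<\eta$.
\end{corollary}

The packet of Ref.~\cite{BLI} has momentum density proportional to
$e^{-9(k-2)^2}$. Its weight on $k<0$ is $\frac12\operatorname{erfc}6<10^{-16}$,
so Eq.~(\ref{cor}) applies to it with an additional error below $10^{-7}$.

\section{Explanation and proof of the effect}\label{Sec3}

We first describe the mechanism for a pair. The barrier is a profile $V_0$ plus a
very fast oscillation with envelope $\sigma$. A particle with coupling $\alpha$
then feels the effective potential $\alpha V_0-\alpha^2\sigma^2$. Since one term
is odd in $\alpha$ and the other is even, the two signs can be made to see quite
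different things. We arrange that, at $x<0$, a particle with $\alpha=1$ sees only
a weak grating of wave number $q$, and a particle with $\alpha=-1$ sees only a
deep, slowly varying well. At $x>0$ the roles are exchanged.

Neither element reflects on its own: the grating is too fine for the incident
momenta, and the well is too gentle. For $\al=\one$ the pair meets them one after
the other and passes. For $\al=(-1,1)$ it meets them at the same place. The first
particle falls into the well and drags the second through the grating. Whatever
the initial momentum, the total momentum grows to the Bragg value $q/2$, and the
pair is sent back.

Below, $C$ denotes various constants, and $\hat f$ is the unitary Fourier
transform of $f$. The case $n=1$, needed for (iii), is included by setting $h=0$
and $\phi=1$.

\subsection{Scattering probabilities}

Let $K=H_0+\sum_jv_j(x_j)$, where the $v_j$ are real, bounded, and zero outside
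$[-\ell,\ell]$. For $f\in L^2(\mathbb R)$ put $Jf=f(R)\phi(\rho)$ and
$f_t=e^{-it[P^2/(2n)+E_0]}f$. The wave operators of the ground-state channel are
\begin{equation}\label{W}
W_\pm f=\lim_{t\to\pm\infty}e^{iKt}Jf_t.
\end{equation}

We use the Combes--Thomas argument \cite{CT} in the following form. Conjugating
$h$ by $\exp(c\sqrt{1+|\rho|^2})$ changes it by a first-order operator whose
coefficients are $O(c)$. For small $c>0$, the resolvent on a small circle around
$E_0$ therefore maps the exponentially weighted $L^2$ space boundedly into the
weighted Sobolev space $H^2$. So do the spectral projection and the reduced
resolvent, which are contour integrals of it. In particular, $\phi$ and
$\nabla\phi$ decay exponentially in the $L^2$ sense.

\begin{lemma}\label{L1}
(a) The limits (\ref{W}) exist. For fixed $f$ and $\ell$, the convergence is
uniform in the potentials $v_j$.

(b) Let $\hat f(k)=e^{-ikR_0}u(k)$ and $\Lambda=R_0-\ell$. Suppose that $u$ is
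supported in a fixed compact subset of $(0,\infty)$ and that
$|u^{(m)}|\leqslant C_m\Lambda^{(m+1)/2}$ for all $m\geqslant0$. Then
$\|W_+f-Jf\|\to0$ as $\Lambda\to\infty$, uniformly in $\ell$ and the $v_j$. The
analogous statement holds for a packet far to the left of the barrier, with
$W_+$ if it moves left and with $W_-$ if it moves right.
\end{lemma}

\begin{proof}
We use Cook's method \cite{RS} with a cutoff. Let $\Sigma$ be the set where
$|x_j|\leqslant\ell+1$ for some $j$, and put
$M(t)=\|Jf_t\|_{L^2(\Sigma)}+\|\nabla Jf_t\|_{L^2(\Sigma)}$. Choose a smooth
function $0\leqslant\zeta\leqslant1$ that vanishes when some
$|x_j|\leqslant\ell$ and equals 1 outside $\Sigma$, with derivatives bounded
independently of $\ell$. Since $K\zeta=H_0\zeta$, the time derivative of
$e^{iKt}\zeta Jf_t$ is $ie^{iKt}[H_0,\zeta]Jf_t$. Hence, for $t<t'$,
\begin{equation}\label{cook}
\|e^{iKt'}Jf_{t'}-e^{iKt}Jf_t\|\leqslant M(t)+M(t')+C\int_t^{t'}M(\tau)\,d\tau.
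\end{equation}
The right-hand side does not involve the $v_j$.

For (b), let $c>0$ be a lower bound for $k/n$ on the fixed compact set, and let
$t\geqslant0$. If $R\leqslant\ell+(\Lambda+ct)/2$, then $z=R_0+ct-R$ is at least
$(\Lambda+ct)/2$. The phase $k(R-R_0)-k^2t/(2n)$ in the Fourier integral for
$f_t$ has a first derivative of modulus at least $z$ and a second derivative
$O(z)$. Integrating by parts $N$ times gives
\[
|f_t|+|\partial_Rf_t|\leqslant C_N\Lambda^{(N+1)/2}z^{-N}
\leqslant C_N'z^{(1-N)/2}.
\]
For larger $R$, every point of $\Sigma$ has $|\rho_j|>(\Lambda+ct)/2-1$ for some
$j$. There $\phi$ and $\nabla\phi$ are exponentially small in norm, while
$\|f_t\|+\|\partial_Rf_t\|=O(\sqrt\Lambda)$. Thus $M(t)$ decays faster than any
power of $\Lambda+ct$, and Eq.~(\ref{cook}) gives (b). The other directions of
space and time are treated identically.

For (a), fix $\ell$ and let $\hat f$ be smooth and compactly supported away from
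0. The same splitting, now at $|R|=c|t|/2$, gives $M(t)=O(|t|^{-N})$. Such $f$ are
dense and the maps $f\mapsto e^{iKt}Jf_t$ are isometries, which proves (a).
\end{proof}

The $W_\pm$ are isometries, and $e^{-iKt}W_\pm f=W_\pm f_t$. So $S=W_+^*W_-$ is a
contraction that commutes with free motion, and at each energy it acts as a
$2\times2$ matrix. For a packet $f$ of positive momenta and for $k>0$,
\begin{equation}\label{S}
\widehat{Sf}(k)=\mathfrak t(k)\hat f(k),\qquad
\widehat{Sf}(-k)=\mathfrak r(k)\hat f(k),\qquad
\cT=|\mathfrak t|^2,\quad\cR=|\mathfrak r|^2,
\end{equation}
with $\cT+\cR\leqslant1$ almost everywhere. We will need no information about the
other channels.

\subsection{Motion of the cluster in a slowly varying lattice}

Now let the $v_j$ depend on a small parameter $\eps$ and be bounded uniformly in
it. Suppose that, whenever $\eps x$ lies in an open interval $X$,
\begin{equation}\label{form}
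v_j(x)=\beta_j(\eps x)+\gamma_j(\eps x)\cos qx,
\end{equation}
where $\beta_j,\gamma_j\in C_c^\infty(\mathbb R)$ are fixed and real. Define the
Bloch Hamiltonian of the cluster,
\begin{equation}
\cH(\xi,\kappa)=\frac{(\kappa-i\partial_\theta)^2}{2n}+h
+\sum_j\bigl[\beta_j(\xi)+\gamma_j(\xi)\cos q(\theta+\rho_j)\bigr].
\end{equation}
It acts on functions of $(\theta,\rho)$ with period $2\pi/q$ in $\theta$, and the
scalar product includes the average over a period. Let $\cE(\xi,\kappa)$ be the
bottom of its spectrum. Subscripts $\xi$ and $\kappa$ denote partial derivatives,
and a dot denotes the derivative with respect to the slow time $s=\eps t$.

The next lemma adapts the one-particle expansion of Refs.~\cite{CS,WLW} to a
cluster and to a lattice of varying depth.

\begin{lemma}\label{L2}
Let $\xi(s)\in X$ and $\kappa(s)$, for $0\leqslant s\leqslant s_1$, solve
\begin{equation}\label{flow}
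\dot\xi=\cE_\kappa,\qquad\dot\kappa=-\cE_\xi.
\end{equation}
Suppose that $\cE$ is a simple isolated eigenvalue along this curve, with a
normalized eigenfunction $\chi(s;\theta,\rho)$ chosen smoothly in $s$. Put
$y=\sqrt\eps\,[R-\xi(s)/\eps]$ and $\dot\Theta=\kappa\dot\xi-\cE$. For any
normalized complex Gaussian $A(0,y)$ there are normalized complex Gaussians
$A(s,y)$, independent of $\eps$, such that
\begin{equation}\label{packet}
\Phi(s)=\eps^{1/4}e^{i\Theta/\eps+i\kappa(R-\xi/\eps)}A(s,y)\,\chi(s;R,\rho)
\end{equation}
satisfies $\|e^{-iKs_1/\eps}\Phi(0)-\Phi(s_1)\|=O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
In Eq.~(\ref{packet}), replace $A\chi$ by a function $F(s,y,\theta,\rho)$
evaluated at $\theta=R$. With $p=-i\partial_y$, the operators $P$ and
$i\partial_t$ act on $F$ as
\[
P\to\kappa-i\partial_\theta+\sqrt\eps\,p,\qquad
i\partial_t\to\cE+\sqrt\eps\,(\dot\xi p-\dot\kappa y)+i\eps\partial_s.
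\]
Also $\eps x_j=\xi+\sqrt\eps\,y+\eps\rho_j$. By Taylor's formula and
Eq.~(\ref{flow}), $K-i\partial_t$ acts as
$L_0+\sqrt\eps L_1+\eps L_2+\eps^{3/2}r$, where
\begin{align*}
L_0&=\cH-\cE,\qquad L_1=(\cH_\kappa-\cE_\kappa)p+(\cH_\xi-\cE_\xi)y,\\
L_2&=-i\partial_s+\frac{p^2}{2n}+\frac12\cH_{\xi\xi}y^2+Z,\qquad
Z=\sum_j\rho_j\bigl[\beta_j'(\xi)+\gamma_j'(\xi)\cos q(\theta+\rho_j)\bigr],
\end{align*}
and $r$ is a function with $|r|\leqslant C(1+|y|+|\rho|)^3$. This bound also
holds where some $\eps x_j\notin X$. Indeed, there
$|\sqrt\eps\,y+\eps\rho_j|$ is bounded below, while the two sides of
Eq.~(\ref{form}) differ by a bounded amount.

Let $G$ be the reduced resolvent: it inverts $L_0$ on $\chi^\perp$, and
$G\chi=0$. Take $F=F_0+\sqrt\eps F_1+\eps F_2$ with
\[
F_0=A\chi,\qquad F_1=-GL_1F_0,\qquad F_2=-G(L_1F_1+L_2F_0).
\]
The terms of order 1 vanish. Those of order $\sqrt\eps$ vanish because
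$\langle\chi,L_1\chi\rangle=0$ by the Hellmann--Feynman formula, the scalar
product being taken in $(\theta,\rho)$. Those of order $\eps$ vanish if
$\langle\chi,L_1F_1+L_2F_0\rangle=0$, that is, if
\[
i\partial_sA=\Bigl[\frac{p^2}{2n}+\frac12\langle\chi,\cH_{\xi\xi}\chi\rangle y^2
+\langle\chi,Z\chi\rangle-i\langle\chi,\dot\chi\rangle
-\langle\chi,L_1GL_1\chi\rangle\Bigr]A.
\]
The bracket is a combination of $p^2$, $py+yp$, $y^2$, and 1 with real
coefficients that are smooth in $s$. Such an equation preserves the norm and
takes Gaussians to Gaussians \cite{Hagedorn}. We use it to define $A$. The
residual is then
\[
\eps^{3/2}(L_1F_2+L_2F_1+rF)+\eps^2L_2F_2.
\]

The Combes--Thomas argument applies to $\cH$ exactly as to $h$, uniformly and
smoothly in $s$. So $F_1$, $F_2$, and the residual divided by $\eps^{3/2}$ are
bounded pointwise by finite sums of terms $|B(y)u(\theta,\rho)|$. Here $B$ is a
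polynomial in $|y|$ times a Gaussian, and $\|u\|\leqslant C$. Summing over the
periods in $R$,
\[
\|\eps^{1/4}B(y)u(R,\rho)\|^2\leqslant
C\|u\|^2\sum_{\rm periods}\sqrt\eps\,\sup_{\rm period}|B|^2\leqslant C.
\]
The residual therefore has norm $O(\eps^{3/2})$. Over the time $s_1/\eps$,
Duhamel's formula gives an error $O(\sqrt\eps)$. Dropping $F_1$ and $F_2$ at the
two ends costs another $O(\sqrt\eps)$.
\end{proof}

\subsection{The effective mirror}

For a coupling $\al$ define
\begin{equation}
a_j=\tfrac12\alpha_j(\alpha_j+1),\qquad b_j=\tfrac12\alpha_j(\alpha_j-1),\qquad
a=\sum_ja_j,\qquad b=\sum_jb_j.
\end{equation}
Condition (\ref{cond}) says exactly that $a>0$ and $b>0$. For $\al=\one$ we have
$a_j=1$ and $b_j=0$. The weighted form factor
\begin{equation}
\mathcal F_\al(q)=\sum_ja_j\int|\phi(\rho)|^2e^{iq\rho_j}\,d\rho
\end{equation}
is analytic near the real axis, because $\phi$ decays exponentially. For
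$\al\in\cA$ we have $\mathcal F_\al(0)=a>0$, so its real zeros are isolated. We
fix $q>4k_2$ such that $\mathcal F_\al(q)\neq0$ for all $\al\in\cA$. Then
$I'=[k_1/2,2k_2]$ lies inside $(0,q/2)$.

Let $e(g,\kappa)$ be the bottom of the spectrum of
$(\kappa-i\partial_\theta)^2/(2n)+h+g\sum_ja_j\cos q(\theta+\rho_j)$, and put
$\bar a=\sum_j|a_j|$. Complex conjugation and multiplication by $e^{iq\theta}$
show that $e$ is even and $q$-periodic in $\kappa$. The last term of the operator
has norm at most $\bar a|g|$. Hence
\begin{equation}\label{e}
e(g,q-\kappa)=e(g,\kappa),\qquad
\Bigl|e(g,\kappa)-E_0-\frac{\kappa^2}{2n}\Bigr|\leqslant\bar a|g|
\quad\text{for }|\kappa|\leqslant q/2.
\end{equation}

\begin{lemma}\label{L3}
The following hold for every sufficiently small $g_0>0$.

(a) Let $\al\in\cA\cup\{\one\}$, $0\leqslant g\leqslant g_0$, and $\kappa\in I'$.
Then $e(g,\kappa)$ is a simple isolated eigenvalue, and
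$e_\kappa\geqslant k_1/(4n)$.

(b) Let $\al\in\cA$. Then $e(g_0,\kappa)$ is a simple isolated eigenvalue for
every real $\kappa$.
\end{lemma}

\begin{proof}
At $g=0$ the spectrum is the union over integers $m$ of the spectrum of $h$
shifted by $(\kappa+mq)^2/(2n)$. On a compact subset of $[0,q/2)$, the lowest
eigenvalue $E_0+\kappa^2/(2n)$ is simple and has a uniform gap. Regular
perturbation theory \cite{Kato} then gives (a), and it gives (b) on any such
subset.

In a small fixed neighborhood of $\kappa=q/2$, the two levels with eigenfunctions
$\phi$ and $e^{-iq\theta}\phi$ are uniformly separated from the rest of the
spectrum. The perturbed levels are the eigenvalues of a Hermitian $2\times2$
matrix. Its off-diagonal entry has modulus $g_0|\mathcal F_\al(q)|/2+O(g_0^2)$,
uniformly in $\kappa$. The two levels therefore differ by at least
$g_0|\mathcal F_\al(q)|-O(g_0^2)>0$. Evenness and periodicity cover all other
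$\kappa$.
\end{proof}

We fix $g_0$ so that Lemma~\ref{L3} applies and
\begin{equation}\label{g0}
2n(\bar a+2b)g_0<3k_1^2/4
\end{equation}
for all $\al\in\cA\cup\{\one\}$. We also require Lemma~\ref{L3}(a) and
Eq.~(\ref{g0}) for a lone particle with $\alpha=1$. Next we fix $D>2g_0$ with
\begin{equation}\label{D}
bD>q^2/(8n)+\bar ag_0\qquad\text{for all }\al\in\cA.
\end{equation}
Finally we choose two envelopes.
\begin{itemize}
\item The well depth $w(\xi)$ is the square of a smooth nonnegative function
supported in $[-5,-1]$. It satisfies $w\leqslant2g_0$ for $\xi\leqslant-3$,
$w\geqslant2g_0$ on $[-4,-3/2]$, $w'>0$ on $(-3,-2)$, and $w(-2)=D$.
\item The grating amplitude $g(\xi)$ is smooth and supported in $[-4,-3/2]$. It
satisfies $0\leqslant g\leqslant g_0$, with $g=g_0$ on $[-3,-2]$.
\end{itemize}
Define an odd function $V_0$ and an even function $\sigma\geqslant0$ by
\begin{equation}\label{V0}
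V_0(x)=\tfrac12\bigl[w(\eps x)+g(\eps x)\cos qx\bigr],\qquad
\sigma^2(x)=\tfrac12\bigl[w(\eps x)-g(\eps x)\cos qx\bigr]
\qquad(x\leqslant0).
\end{equation}
Both are smooth, since $w-g\geqslant g_0$ on the support of $g$. Both vanish for
$|x|\geqslant5/\eps$. The effective Hamiltonian is
$K(\al)=H_0+\sum_jv_j(x_j)$ with
\begin{equation}\label{veff}
v_j(x)=\alpha_jV_0(x)-\alpha_j^2\sigma^2(x)=
\begin{cases}
a_j\,g(\eps x)\cos qx-b_j\,w(\eps x),&x\leqslant0,\\
b_j\,g(-\eps x)\cos qx-a_j\,w(-\eps x),&x\geqslant0.
\end{cases}
\end{equation}
We denote its scattering probabilities by $\cT^\eps_\al$ and $\cR^\eps_\al$.

\begin{lemma}\label{L4}
As $\eps\to0$, $\int_I(1-\cR^\eps_\al)\,dk\to0$ for every $\al\in\cA$, and
$\int_I(1-\cT^\eps_\one)\,dk\to0$. The second limit also holds for a lone
particle.
\end{lemma}

\begin{proof}
Fix $k_0\in I$ and start the flow (\ref{flow}) at $(\xi,\kappa)=(-6,k_0)$. The
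conserved value of $\cE$ is $E=E_0+k_0^2/(2n)$.

\emph{The trajectory for $\al\in\cA$.} Take $X=(-\infty,0)$, where
$\cE=e(g(\xi),\kappa)-b\,w(\xi)$. While $\xi\leqslant-3$ and $\kappa\in I'$,
Eqs.~(\ref{e}) and (\ref{g0}) give $|\kappa^2-k_0^2|<3k_1^2/4$. So $\kappa$ cannot
reach an end of $I'$. By Lemma~\ref{L3}(a), $\dot\xi\geqslant k_1/(4n)$, and the
trajectory enters the interval $(-3,-2)$. There Lemma~\ref{L3}(b) applies, and
\[
\dot\kappa=b\,w'(\xi)>0,\qquad b\,w(\xi)=e(g_0,\kappa)-E.
\]
By Eqs.~(\ref{e}) and (\ref{D}), $\xi$ stays away from $-2$. Since
$\dot\xi\geqslant k_1/(4n)$ as long as $\kappa\leqslant2k_2$, the value
$\kappa=2k_2$ must be reached in finite time. For
$2k_2\leqslant\kappa\leqslant q/2$, Eqs.~(\ref{e}) and (\ref{g0}) give
\[
b\,w(\xi)\geqslant3k_2^2/(2n)-\bar ag_0>2bg_0=b\,w(-3).
\]
So $\xi$ stays in a compact subset of $(-3,-2)$, on which $\dot\kappa$ has a
positive lower bound. Hence $\kappa=q/2$ at some finite time $s_*$.

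Because $\cE(\xi,q-\kappa)=\cE(\xi,\kappa)$, the trajectory continues as
\[
\xi(s_*+s)=\xi(s_*-s),\qquad\kappa(s_*+s)=q-\kappa(s_*-s).
\]
At $s_1=2s_*$ it arrives at $(-6,q-k_0)$, where $\chi=e^{-iq\theta}\phi$ up to a
phase. The eigenvalue is simple and isolated all along the way. By
Lemma~\ref{L2}, the final state is, up to $O(\sqrt\eps)$, the product of $\phi$
and a Gaussian centered at $R=-6/\eps$ with momentum $-k_0$.

\emph{The trajectory for $\al=\one$, including $n=1$.} First take
$X=(-\infty,1)$, where $\cE=e(g(\xi),\kappa)$. As before, $\kappa$ stays in $I'$
and $\dot\xi\geqslant k_1/(4n)$. The trajectory reaches $(0,k_0)$, where
$\chi=\phi$ up to a phase.

Now apply Lemma~\ref{L2} a second time, with $X=(-1,\infty)$,
$\beta_j(\xi)=-w(-\xi)$, and $\gamma_j=0$. As there is no grating, we may use any
lattice wave number in Eq.~(\ref{form}). We take one larger than
$2(k_2^2+2n^2\max w)^{1/2}$. Then $\cE=E_0+\kappa^2/(2n)-nw(-\xi)$ is simple and
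isolated along the trajectory $\kappa=[k_0^2+2n^2w(-\xi)]^{1/2}$, which reaches
$(6,k_0)$. The final state is, up to $O(\sqrt\eps)$, the product of $\phi$ and a
Gaussian centered at $R=6/\eps$ with momentum $k_0$.

\emph{From Gaussians to the whole band.} In both cases we have found normalized
Gaussians $f^{\rm in}$ and $f^{\rm out}$, and a time $\tau$, with
$e^{-iK\tau}Jf^{\rm in}=Jf^{\rm out}+o(1)$. Approximate their profiles $A$ in
$L^2$ by functions with smooth compactly supported Fourier transforms.
Lemma~\ref{L1}(b) applies to the approximating packets, with $\ell=5/\eps$ and
$\Lambda=1/\eps$. Since $J$ and $W_\pm$ are isometries, we get
$Jf^{\rm in}=W_-f^{\rm in}+o(1)$ and $Jf^{\rm out}=W_+f^{\rm out}+o(1)$. Thus
\[
\langle f^{\rm out},(Sf^{\rm in})_\tau\rangle\to1.
\]

Choose $A(0,y)=\pi^{-1/4}e^{-y^2/2}$. Then
$|\hat f^{\rm in}(k)|^2=N_\eps(k-k_0)$, where
$N_\eps(k)=(\pi\eps)^{-1/2}e^{-k^2/\eps}$. For $\al\in\cA$, up to $o(1)$ in norm,
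$f^{\rm in}$ has only positive momenta and $f^{\rm out}$ has only negative ones.
The Cauchy--Schwarz inequality and Eq.~(\ref{S}) therefore give
\[
\int_0^\infty[1-\cR^\eps_\al(k)]\,N_\eps(k-k_0)\,dk\to0.
\]
The left-hand side lies in $[0,1]$, so its integral over $k_0\in I$ tends to zero
by dominated convergence. For small $\eps$ we have
$\int_IN_\eps(k-k_0)\,dk_0\geqslant1/3$ at every $k\in I$. Hence
$\int_I(1-\cR^\eps_\al)\,dk\to0$. For $\al=\one$, $f^{\rm out}$ has positive
momenta, and the same argument applies to $\cT^\eps_\one$.
\end{proof}

\subsection{Realization by a single odd barrier}

We now fix $\eps$ so that all the integrals in Lemma~\ref{L4} are smaller than
$\eta$. The barrier of the theorem is
\begin{equation}\label{V}
V(x)=V_0(x)+\frac{d}{dx}\Bigl[\sigma(x)\cos\frac x\delta\Bigr]+Q_\delta(x)
\end{equation}
with $\delta$ small. The last term serves only to establish (iv) and is specified
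in Sec.~\ref{Sec4}. Here we need only that $Q_\delta$ is real, smooth, and odd,
that it is bounded and supported in $[-\ell,\ell]$ uniformly in $\delta$ for some
$\ell>5/\eps$, and that it tends weakly to zero as $\delta\to0$. Then $V$ is
smooth, odd, and supported in $[-\ell,\ell]$. Let $H_\delta$ be the Hamiltonian
(\ref{H}) with this barrier.

\begin{lemma}\label{L5}
For every $\al$ and $t$, $e^{-iH_\delta t}\to e^{-iK(\al)t}$ strongly as
$\delta\to0$.
\end{lemma}

\begin{proof}
Put $\omega(x)=\sigma(x)\cos(x/\delta)$. As is usual for a potential that is a
derivative \cite{CG}, we integrate by parts:
\[
\tfrac12\|\partial_ju\|^2+\alpha_j\langle u,\omega'(x_j)u\rangle
=\tfrac12\|[\partial_j-2\alpha_j\omega(x_j)]u\|^2
-2\alpha_j^2\|\omega(x_j)u\|^2.
\]
It follows that
$\langle u,H_\delta u\rangle\geqslant\frac14\|\nabla u\|^2-C\|u\|^2$, with $C$
independent of $\delta$. Fix $F\in L^2(\mathbb R^n)$ and $z=\pm i$. The functions
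$u_\delta=(H_\delta-z)^{-1}F$ are then bounded in $H^1$. By Rellich's theorem,
every sequence $\delta\to0$ has a subsequence along which $u_\delta$ converges to
some $u$, weakly in $L^2$ and strongly on bounded sets.

Let $\psi\in C_c^\infty(\mathbb R^n)$, and put
$\Gamma=2\sum_j\alpha_j\int_{-\infty}^{x_j}\omega$. This function is $O(\delta)$
uniformly. Direct differentiation, in which the terms containing $\omega'$
cancel, gives
\[
H_\delta e^\Gamma\psi=e^\Gamma\Bigl\{K\psi+\sum_j\Bigl[\alpha_jQ_\delta(x_j)
-2\alpha_j\omega(x_j)\partial_j
-\alpha_j^2\sigma^2(x_j)\cos\frac{2x_j}\delta\Bigr]\psi\Bigr\}.
\]
The sum has a fixed compact support and tends weakly to zero in $L^2$. We may
therefore pass to the limit in
$\langle F,e^\Gamma\psi\rangle=\langle u_\delta,(H_\delta-\bar z)e^\Gamma\psi\rangle$,
which yields $\langle F,\psi\rangle=\langle u,(K-\bar z)\psi\rangle$. Since
$C_c^\infty$ is a core for $K$, we conclude that $u=(K-z)^{-1}F$. Moreover,
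\[
\|u_\delta\|^2=|\operatorname{Im}\langle F,u_\delta\rangle|
\to|\operatorname{Im}\langle F,u\rangle|=\|u\|^2,
\]
so the convergence is strong. Strong convergence of the resolvents of
self-adjoint operators implies strong convergence of their unitary groups
(Trotter's theorem \cite{RS}).
\end{proof}

\begin{proof}[Proof of parts (i)--(iii) of the theorem]
By Lemma~\ref{L1}(a), the limits (\ref{W}) are uniform in $\delta$.
Lemma~\ref{L5} then shows that the wave operators of $H_\delta$ converge strongly
to those of $K(\al)$. Hence the operators $S$ converge weakly. Taking $\hat f$ in
Eq.~(\ref{S}) to be the indicator function of $I$, we see that $\mathfrak t$ and
$\mathfrak r$ converge weakly in $L^2(I)$. The norm is weakly lower
semicontinuous, so
\[
\liminf_{\delta\to0}\int_I\cT_\one\,dk\geqslant\int_I\cT^\eps_\one\,dk>|I|-\eta.
\]
The same argument applies to $\cR_\al$ for $\al\in\cA$ and to $\cT_{\rm lone}$.
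These finitely many inequalities hold together for all small $\delta$.

Finally, $-V(x)=V(-x)$ is the mirror image of $V$. A structureless 1D particle
has the same transmission probability from both sides of a potential, so
$\cT_{\rm lone}$ is the same for $V$ and $-V$.
\end{proof}

\begin{proof}[Proof of the corollary]
Choose $I$ and a number $B$ such that the part of $|\hat f|^2$ that lies outside
$I$ or exceeds $B$ has integral below $\eta/4$. Apply the theorem with tolerance
$\eta/(4B)$. Then $\int\cT_\one|\hat f|^2dk>1-\eta/2$, and the same holds for
each $\cR_\al$.

Let $f^{\bar R}=f(\cdot-\bar R)$. Let $f'$ be the normalized packet whose Fourier
transform is proportional to $\mathfrak t\,\widehat{f^{\bar R}}$, with
$\al=\one$. The squared overlap of $e^{-iHt}W_+f'$ and $e^{-iHt}W_-f^{\bar R}$
equals $\int\cT_\one|\hat f|^2dk$ at all times. As $t\to\infty$, the first state
approaches $Jf'_t$, whose weight in the region where all $x_j>0$ tends to one. By
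the Cauchy--Schwarz inequality, the second state has
$\liminf P_T>1-\eta/2$. By Lemma~\ref{L1}(b) and density,
$\|W_-f^{\bar R}-\Psi(0)\|\to0$ as $\bar R\to-\infty$. This gives the first
inequality in Eq.~(\ref{cor}). The second follows in the same way from the
reflected wave.
\end{proof}

Three features of the effect can be read off from the proof. First, it is caused
by binding. For $U=0$ and a product state, the transmission probability
factorizes, and by (iii) it is the same for all sign patterns. Second, excited
bound states play no role: the proof uses only the ground state, its form factor,
and the gap above it. The failure of the effect for a single bound state in
Ref.~\cite{BLI} is thus specific to the example studied there. Third,
Eq.~(\ref{cond}) is an $n$-particle counterpart of the condition that the two
barriers be opposite. Its two halves, $a>0$ and $b>0$, state that the cluster
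feels the grating and the well at the same place.

\section{Classical physics and the extreme ``paradox''}\label{Sec4}

It remains to choose $Q_\delta$ so that the passage in (i) is tunneling in the
strict sense.

\begin{proof}[Proof of part (iv) of the theorem]
Take a smooth function of period 1 with values in $[0,2]$. In each period, let it
equal 2 on an interval of length $1/(8n)$ and vanish outside an interval of
length $1/(4n)$. Subtract its mean and call the result $\vartheta$. Then
$\vartheta\geqslant-1/(2n)$ everywhere, and $\vartheta\geqslant1$ on the shorter
interval.

Put $L=8n(S_*+1)$ and $\ell=5/\eps+L+2$. Let $0\leqslant\lambda\leqslant1$ be a
smooth cutoff that is supported in $[-\ell,-5/\eps]$ and equals 1 on an interval
of length $L$. Choose $c_0>0$ with $c_0/2+\inf U\geqslant E_*+1/2$, and define
\begin{equation}
Q_\delta(x)=c_0\,\lambda(x)\,\vartheta(x/\delta)\quad(x\leqslant0),\qquad
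Q_\delta(-x)=-Q_\delta(x).
\end{equation}
Since $\vartheta$ has zero mean, $Q_\delta$ tends weakly to zero. It has all the
other properties required after Eq.~(\ref{V}) as well.

Call an interval on which $\lambda=1$ and $\vartheta(x/\delta)\geqslant1$ a
tooth. The teeth have total length at least $L/(8n)-O(\delta)$, which exceeds
$S_*$ for small $\delta$. Suppose that the leading coordinate
$x_{\max}=\max_jx_j$ lies in a tooth. Then all particles are to the left of
$-5/\eps$, where $V=Q_\delta$, and
\[
\Omega(\one;\bm x)\geqslant\inf U+c_0-\frac{(n-1)c_0}{2n}\geqslant E_*+\frac12.
\]
At such points the integrand of Eq.~(\ref{action}) is at least 1. Along any path
in (iv), $x_{\max}$ crosses every tooth, and $|dx_{\max}|\leqslant|d\bm x|$. This
proves Eq.~(\ref{action}). A classical trajectory of energy at most $E_*$ cannot
enter even the first tooth.
\end{proof}

We may take $E_*$ far above the energies in the band. A classical ensemble with
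energies below $E_*$ then has exactly zero transmission through the symmetric
barrier. The quasiclassical penetration factor along every path is at most
$e^{-2S_*}$, which is as small as we please. The quantum transmission is
nevertheless close to one. There is no contradiction, because $V$ varies on a
scale much shorter than the wavelength.

For a neutral coupling, $\Omega=U(0)$ on the whole diagonal. If $U$ is smallest
at $\rho=0$, as it is for the Gaussian wells of Ref.~\cite{BLI}, then
$U(0)\leqslant E_0$. The diagonal is then classically allowed at every incident
energy, and its under-barrier action is zero. This is the sense in which
Ref.~\cite{BLI} speaks of motion above the barrier, and in this case the quantum
cluster is reflected almost with certainty. We do not claim that most classical
trajectories pass, since transverse forces push them off the diagonal.

\section{Conclusions and discussions}\label{Sec5}

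We have proved that the preference for tunneling over above-barrier motion found
in Ref.~\cite{BLI} can be made arbitrarily close to complete. The theorem keeps
the form of that Hamiltonian, the oddness of the barrier, and the interparticle
potentials, and it changes the profile $V$. It extends the effect to any number
of particles, to clusters with a single bound state, and to any finite band of
incident momenta. In both outcomes the cluster leaves in its ground state, even
when it has enough energy to disintegrate.

The result has limits. The barrier (\ref{V}) is long, tall, and rapidly
oscillating, and we have not estimated how its size grows as $\eta\to0$. The
bounds are integrated over the band. This suffices for wave packets, but it does
not exclude narrow resonances. Our mechanism also differs from the real
excitations proposed in Ref.~\cite{BLI}, so the theorem neither confirms nor
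refutes that explanation for the profile $xe^{-x^2}$.

For quantum control, suppose that the sign $\alpha_j$ is set by a conserved
internal state of particle $j$, and that $U$ does not depend on this state. The
barrier then transmits a cluster in which all signs are positive and rejects it
if even one sign is flipped, without breaking it apart. It would be useful to
find the shortest barrier of given height that achieves a given contrast, and to
extend the construction to unequal masses.

\begin{thebibliography}{99}
\bibitem{ZS} B. N. Zakhariev and S. N. Sokolov, Ann. Phys. (Leipzig) {\bf 469},
229 (1964).
\bibitem{AZ} I. Amirkhanov and B. N. Zakhariev, Sov. Phys. JETP {\bf 22}, 764
(1966).
\bibitem{SK} N. Saito and Y. Kayanuma, J. Phys.: Condens. Matter {\bf 6}, 3759
(1994).
\bibitem{Penkov} F. M. Pen'kov, Phys. Rev. A {\bf 62}, 044701 (2000);
{\it Quantum transparency of barriers for structure particles},
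arXiv:hep-ph/9912546.
\bibitem{Gusev} A. A. Gusev {\it et al.}, Phys. At. Nucl. {\bf 77}, 389 (2014);
Teor. Mat. Fiz. {\bf 186}, 27 (2016).
\bibitem{BFZ} C. A. Bertulani, V. V. Flambaum, and V. G. Zelevinsky, J. Phys. G
{\bf 34}, 2289 (2007).
\bibitem{AV} N. Ahsan and A. Volya, Phys. Rev. C {\bf 82}, 064607 (2010).
\bibitem{Song} T. Song, W. Zhu, and D. L. Zhou, {\it Scattering of a diatomic
composite system}, arXiv:1701.07352.
\bibitem{Shypka} N. Shypka, O. Hryhorchak, and V. Pastukhov,
{\it One-dimensional tunneling of the two-body bound state}, arXiv:2510.11932.
\bibitem{Lindberg} D. R. Lindberg {\it et al.}, {\it Asymmetric tunneling of
Bose-Einstein condensates}, arXiv:2110.15298.
\bibitem{CZA} V. M. Chabanov, B. N. Zakhariev, and I. V. Amirkhanov,
{\it Toward the quantum design of multichannel systems},
arXiv:quant-ph/0103165.
\bibitem{CN} L. Chesnel and S. A. Nazarov, {\it Non reflection and perfect
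reflection via Fano resonance in waveguides}, arXiv:1801.08889; {\it Exact zero
transmission during the Fano resonance phenomenon in non symmetric waveguides},
arXiv:1907.08439.
\bibitem{BLI} D. I. Bondar, W.-K. Liu, and M. Yu. Ivanov, Phys. Rev. A {\bf 82},
052112 (2010), arXiv:1006.0905.
\bibitem{Kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. {\bf 21}, 588 (1951).
\bibitem{BG} D. I. Borisov and R. R. Gadyl'shin, Theor. Math. Phys. {\bf 147},
496 (2006).
\bibitem{DVW} V. Duch\^ene, I. Vuki\'cevi\'c, and M. I. Weinstein,
{\it Scattering and localization properties of highly oscillatory potentials},
arXiv:1201.3904.
\bibitem{Bloch} F. Bloch, Z. Phys. {\bf 52}, 555 (1929); C. Zener, Proc. R. Soc.
London A {\bf 145}, 523 (1934).
\bibitem{CS} R. Carles and C. Sparber, {\it Semiclassical wave packet dynamics
in Schr\"odinger equations with periodic potentials}, arXiv:1101.3136.
\bibitem{WLW} A. B. Watson, J. Lu, and M. I. Weinstein, {\it Wavepackets in
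inhomogeneous periodic media: effective particle-field dynamics and Berry
curvature}, arXiv:1611.03408.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}
(Academic, New York), Vol.~I, Sec.~VIII.7 (Trotter's theorem), and Vol.~III,
Sec.~XI.3 (Cook's method).
\bibitem{Hagedorn} G. A. Hagedorn, Ann. Phys. (N.Y.) {\bf 269}, 77 (1998).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chap.~VII.
\bibitem{CG} M. Combescure and J. Ginibre, Ann. Inst. Henri Poincar\'e A
{\bf 24}, 17 (1976).
\end{thebibliography}

\end{document}
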